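\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\let\pa=\partial
\let\f=\frac
\let\D=\Delta
\let\wh=\widehat
\def\na{\nabla}
\def\ga{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\al{\alpha}
\def\si{\sigma}
\def\de{\delta}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cK{{\mathcal K}}
\def\cA{{\mathcal A}}
\def\fr{{\mathfrak r}}
\def\h{{\rm h}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\rad}{rad}
\def\eqdefa{\buildrel\hbox{\footnotesize def}\over =}
\newcommand{\andf}{\quad\hbox{and}\quad}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Pointwise analyticity radius of NS equations]
{On the pointwise analyticity radius of 3-D Navier-Stokes equations}
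\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For initial data in $H^\ga(\R^3)$ with $\ga>\f12$, the analyticity radius of a Navier-Stokes solution is known to be at least $\sqrt{(2\ga-1)t|\ln t|}$ for small $t$. We study the radius $\rho(t,x)$ at a given point and the exponent
$$\kappa(x)=\liminf_{t\to0^+}\f{\rho(t,x)^2}{t|\ln t|}.$$
For every suitable Leray solution and every $x$ we prove $\kappa(x)\ge 2(1+h(x))$, where $h(x)$ is the pointwise regularity exponent of the initial data. For data in $H^\ga$, in the whole range $\ga\ge0$, the constant $2\ga-1$ thus improves to $2\ga+2$ at almost every point, and the set $\{\kappa\le k\}$ has Hausdorff dimension at most $k+1-2\ga$. These bounds are attained by real solutions of the classical Navier-Stokes equations. For $\ga>\f12$ there is a dense set of data for which $\kappa=2(1+h)$ at every point and $\dim\{\kappa=k\}=k+1-2\ga$ for all $k\in[2\ga-1,2\ga+2]$. We also prove a quantitative local bound which contains the radius bound of Li and Zhang.
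\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the region of $\C^3$ to which, shortly after the initial time, one can extend a solution of the system
\begin{equation*}
(GNS)\qquad \pa_tu-\D u=Q(u,u)\quad\hbox{in }\R^+\times\R^3,\qquad u|_{t=0}=u_0 .
\end{equation*}
As in \cite{LZ}, $Q^j(u,v)=\sum_{k,\ell,m}q^{j,m}_{k,\ell}(D)\pa_m(u^kv^\ell)$, and each symbol $q^{j,m}_{k,\ell}$ is a real linear combination of the functions $\xi_n\xi_p/|\xi|^2$. The main example is obtained by eliminating the pressure from the incompressible Navier-Stokes equations
\begin{equation*}
(NS)\qquad \pa_tu+u\cdot\na u-\D u=-\na p,\qquad \dive u=0,\qquad u|_{t=0}=u_0 .
\end{equation*}
We use the integral form
\begin{equation}\label{mild}
u(t)=e^{t\D}u_0+\cK(u\otimes u)(t),\qquad \cK F(t)\eqdefa\int_0^tK(t-s)*F(s)\,ds .
\end{equation}
If $G$ denotes the heat kernel, the entries of $K(\tau)$ are linear combinations of those of $\int_\tau^\infty\na^3G(\vartheta)\,d\vartheta$.

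The space analyticity of solutions to $(NS)$ was established by Masuda \cite{Ma} and Kahane \cite{Ka}. The methods of Foias and Temam \cite{FT} and of Gruji\'c and Kukavica \cite{GK} bound the radius from below by a multiple of $\sqrt t$, and Bradshaw, Gruji\'c and Kukavica \cite{BGK} obtained local bounds of this kind. Write $\rad(f)$ for the supremum of those $a\ge0$ with $e^{a|D|}f\in L^2$. Herbst and Skibsted \cite{HS} discovered that
\begin{equation}\label{HS}
\liminf_{t\to0^+}\f{\rad(u(t))^2}{t|\ln t|}\ge2\ga-1
\end{equation}
when $u_0\in H^\ga$ and $\f12<\ga<\f32$. See \cite{CGZ} for other parabolic systems and \cite{HZ} for $L^p$ data. Li and Zhang removed the upper restriction on $\ga$ and added two further terms.

\begin{thm}[Theorem 1.2 of \cite{LZ}]\label{thLZ}
Let $\ga>\f12$ and let $u_0\in H^\ga$ be divergence free. For small $t>0$ the solution of $(GNS)$ satisfies
$$\rad(u(t))^2\ge t\bigl((2\ga-1)(|\ln t|+\ln|\ln t|)+3\,\mathfrak b(t)\bigr),$$
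where $\mathfrak b(t)=\min\{|\ln\eta(t)|,\f12(\ga-\f12)|\ln t|\}$ and
$\eta(t)=\max_{\tau\le t}\|1_{|\xi|\ge0.01t^{-1/2}}|\xi|^\ga\wh u(\tau)\|_{L^2}$.
\end{thm}

Recently Li, Nguyen and Zhang \cite{LNZ} proved a matching upper bound for the scalar ``cheap'' Navier-Stokes equation. They point out that their positivity argument does not apply to $(NS)$.

The quantity $\rad(u(t))$ records only the worst point of the flow. Our purpose is to find the optimal constant at each point, and to determine on how large a set each value can occur. We need some definitions.

\begin{defi}
\begin{enumerate}
\item A \emph{regular solution} of $(GNS)$ is a solution $u\in L^\infty(]0,T[;L^2)$ of \eqref{mild} with $\sup_{t\le T}t^\beta\|u(t)\|_{L^\infty}<\infty$ for some $\beta\in]0,\f12[$. A \emph{suitable Leray solution} of $(NS)$ is a weakly continuous Leray-Hopf solution which satisfies the local energy inequality of \cite{CKN}.
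\item $\rho(t,x)$ is the supremum of those $r\ge0$ such that $u(t)|_{B(x,r)}$ extends holomorphically to $\{z\in\C^3:|z-x|<r\}$, and
$$\kappa(x)\eqdefa\liminf_{t\to0^+}\f{\rho(t,x)^2}{t|\ln t|}.$$
\item For $f\in L^2_{\rm loc}$, the \emph{pointwise exponent} $h_f(x)$ of Calder\'on and Zygmund \cite{CZ} is the supremum of those $h\in\R$ for which there is a polynomial $P$ with $\|f-P\|_{L^2(B(x,r))}=O(r^{\f32+h})$ as $r\to0$.
\item The \emph{lower local dimension} of a finite measure $\mu$ is
$$d_\mu(x)\eqdefa\liminf_{r\to0}\f{\ln\mu(B(x,r))}{\ln r}\in[0,\infty].$$
\end{enumerate}
\end{defi}

The function $\rho(t,\cdot)$ is $1$-Lipschitz or identically infinite, and $\rho(t,x)\ge\rad(u(t))$. The exponent $h_f(x)$ is at least the pointwise H\"older exponent. It is unchanged if $P$ is allowed to depend on $r$ with bounded degree, by Campanato's comparison of the polynomials at radii $r$ and $r/2$.

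We recall some standard facts (see \cite{LR}). Every divergence free $u_0\in L^2$ has a suitable Leray solution, and such solutions satisfy \eqref{mild}. If $u_0\in L^2$ and $\sup_{t\le1}t^\beta\|e^{t\D}u_0\|_{L^\infty}<\infty$, Picard iteration gives a unique regular solution. When this supremum is small one may take $T=1$, and the solution obeys twice the same bound and depends holomorphically on $u_0$, which may be complex valued. For $u_0\in H^\ga$ with $\ga>\f12$, the solution in Theorem \ref{thLZ} is regular.

To $u_0\in H^\ga$, $\ga\ge0$, we attach the finite measure $\mu_{u_0}$ with density $|\na^\ga u_0|^2$ if $\ga$ is an integer, and with density
$$\int\f{|\na^mu_0(x)-\na^mu_0(x')|^2}{|x-x'|^{3+2(\ga-m)}}\,dx',\qquad m=\lfloor\ga\rfloor,$$
otherwise. Our first result is a local refinement of Theorem \ref{thLZ}.

\begin{thm}\label{thm1}
Let $\ga>\f12$, $u_0\in H^\ga$, and let $u$ be the regular solution of $(GNS)$. Set
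\begin{align*}
\eta(t,x)&\eqdefa\min\Bigl\{\mu_{u_0}\bigl(B(x,\sqrt t\,|\ln t|^2)\bigr)^{\f12},\ \|1_{|\xi|\ge t^{-1/2}}|\xi|^\ga\wh{u_0}\|_{L^2}\Bigr\},\\
L(t,x)&\eqdefa4\min\bigl\{-\ln\eta(t,x),\ |\ln t|^{\f32}\bigr\}.
\end{align*}
There are $t_0,C>0$ such that for all $t\in]0,t_0]$ and $x\in\R^3$,
\begin{equation}\label{two}
\rho(t,x)^2\ge t\bigl((2\ga-1)|\ln t|+(2\ga+2)\ln|\ln t|+L(t,x)-C\bigr).
\end{equation}
The same bound holds for $\rad(u(t))^2$ with $\inf_xL(t,x)$ in place of $L(t,x)$.
\end{thm}

\begin{rmk}
For small $t$ one has $L(t,x)\ge4\mathfrak b(t)$, so Theorem \ref{thm1} contains Theorem \ref{thLZ}. The main gain lies in the dependence on $x$. At almost every point $\mu_{u_0}(B(x,r))=O(r^3)$, so that $L(t,x)\ge(3-o(1))|\ln t|$ and the leading constant becomes $2\ga+2$.
\end{rmk}

For the leading constant, no global smoothness is needed.

\begin{thm}\label{thm2}
Let $u$ be a suitable Leray solution of $(NS)$, or a regular solution of $(GNS)$, with initial data $u_0\in L^2$. Then
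\begin{equation}\label{point}
\kappa(x)\ge2\bigl(1+h_{u_0}(x)\bigr)\quad\hbox{for every }x\in\R^3 .
\end{equation}
If $u_0\in H^\ga$ with $\ga\ge0$, then
\begin{equation}\label{pointmu}
\kappa(x)\ge2\ga-1+d_{\mu_{u_0}}(x)\quad\hbox{for every }x\in\R^3 .
\end{equation}
In particular $\kappa\ge2\ga+2$ almost everywhere, and
\begin{equation}\label{dim}
\dim_H\{x:\kappa(x)\le k\}\le k+1-2\ga\quad\hbox{for }2\ga-1\le k\le2\ga+2 .
\end{equation}
\end{thm}

\begin{rmk}
In the critical case $\ga=\f12$, the results of \cite{HS,CGZ,LZ} give $\rad(u(t))/\sqrt t\to\infty$, at a rate which depends on the solution. Theorem \ref{thm2} gives $\rho(t,x)\ge\sqrt{(3-o(1))t|\ln t|}$ at almost every point. For data of finite energy only, it gives $\rho(t,x)\ge\sqrt{(2-o(1))t|\ln t|}$ almost everywhere.
\end{rmk}

Our last theorem is a converse to \eqref{pointmu} for the classical system.

\begin{thm}\label{thm3}
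Let $\ga\ge0$ and let $\mu\ne0$ be a finite Borel measure on $\R^3$. If $\ga\le\f12$, assume that $\mu(B(x,r))\le Cr^{d_0}$ for all balls, with some $d_0>1-2\ga$. Then there is a dense set of $u_0$ in the space of real divergence free $H^\ga$ fields such that $(NS)$ has a regular solution and
\begin{equation}\label{equal}
\kappa(x)=2\bigl(1+h_{u_0}(x)\bigr)=2\ga-1+d_\mu(x)\quad\hbox{for every }x\in\R^3 .
\end{equation}
\end{thm}

\begin{cor}\label{cor}
For $(NS)$, each of the following holds on a dense set of real divergence free data in $H^\ga$.
\begin{enumerate}
\item For $\ga\ge0$: $\kappa(x)=2\ga+2$ for every $x$.
\item For $\ga\ge0$ and a given positive $k\in[2\ga-1,2\ga+2]$: $\dim_H\{\kappa=k\}=k+1-2\ga$.
\item For $\ga>\f12$: $\dim_H\{\kappa=k\}=k+1-2\ga$ simultaneously for all $k\in[2\ga-1,2\ga+2]$.
\end{enumerate}
\end{cor}

Indeed, for (1) take a Gaussian measure. For (2) take an Ahlfors regular measure of dimension $k+1-2\ga$ on a compact set. For (3) take a measure with $\dim_H\{d_\mu=d\}=d$ for all $d\in[0,3]$; Buczolich and Seuret \cite{BS} proved that a Baire typical probability measure on $[0,1]^3$ has this property.

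\begin{rmk}
\begin{enumerate}
\item By Corollary \ref{cor}, the complex singularities can carry the full multifractal spectrum that Jaffard \cite{Ja} found for generic functions in Sobolev spaces. Taking for $\mu$ a Dirac mass, one sees in particular that the constant in \eqref{HS} cannot be raised for $(NS)$.
\item Equality in \eqref{point} does not hold for all data. For bounded data our proof uses only the $L^1$ norm of $u_0-P$. A sum of divergence free bumps of height $1$ and radius $4^{-j}$, at distance $2^{-j}$ from the origin, therefore has $h_{u_0}(0)=\f32$ and $\kappa(0)\ge8$.
\item The optimality statements concern the exponent $\kappa$. We do not claim that the coefficient of $\ln|\ln t|$ in \eqref{two} is optimal.
\end{enumerate}
\end{rmk}

We now describe the proofs. After rescaling the time $t$ to $1$, we split the solution near a point into two parts. The first is holomorphic from the start. It absorbs the Taylor polynomial of the data and the whole nonlocal influence of the distant flow, and it need only be mildly small. The second part has size about $e^{-\la^2/4}$, and we follow it in a complex domain whose height grows at speed $\la$. This is a physical space version of the Fourier weight used in \cite{CGZ,LZ}; domains with a spatial cut-off appear in \cite{BGK}. A weak solution may be singular in an initial layer, but the layer is so thin that it can be treated as a source term.

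For Theorem \ref{thm3} we first produce one wave packet with a singularity at the right distance. A long wave limit of $(NS)$ has a hidden positivity, to which the argument of Montgomery-Smith \cite{MS}, also used in \cite{LNZ}, applies. We return to real solutions of $(NS)$ by Hartogs' classical idea of studying a radius of convergence through subharmonic functions. The same idea shows that enough singularities survive when packets at all scales are added with random amplitudes.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item $C$ is a constant which may change from line to line, $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, and $\dim_H$ is the Hausdorff dimension. The spectrum of $f$ is the support of $\wh f$.
\item The \emph{rescaling} of $u$ at the point $x_0$ and length $r$ is $U(s,x)=r\,u(r^2s,x_0+rx)$. It solves the same equation. Initial data are rescaled in the same way.
\end{itemize}

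\section{The subcritical case: $\ga>\f12$}

In this section we prove a local extension criterion, which is used throughout the paper, and deduce Theorem \ref{thm1}. For $\la\ge2$ put $R=\la^2$, $B=B(0,R)$, $\phi(x)=(R-|x|)_+/\la$, and
$$\Omega_s\eqdefa\{x+iy\in\C^3:\ |y|<s\phi(x)\},\qquad0<s\le1 .$$
Let $\cA_s$ be the algebra of those $F\in L^\infty(\R^3)$ whose restriction to $B$ extends to a bounded holomorphic function on $\Omega_s$. Its norm is $|F|_s\eqdefa\max\{\|F\|_\infty,\sup_{\Omega_s}|F|\}$. We set $\cA_0=L^\infty$. Multiplication by $1_B$ does not increase these norms, and $|F|_1=\|F\|_\infty$ if $F$ vanishes on $B$.

\begin{lem}\label{kernel}
For $\tau>0$ one has
\begin{equation}\label{k1}
|G(\tau)*F|_1\le C|F|_1,\qquad|K(\tau)*F|_1\le C\tau^{-\f12}|F|_1 .
\end{equation}
For $0\le\si<s\le1$ and $\tau=s-\si$ one has
\begin{equation}\label{k2}
|G(\tau)*F|_s\le Ce^{\f{\la^2\tau}4}|F|_\si,\qquad
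|K(\tau)*F|_s\le C(\la+\tau^{-\f12})e^{\f{\la^2\tau}4}|F|_\si .
\end{equation}
For $0<\tau\le1$, $z\in\Omega_1$ and $|x'|\ge2R$ one has
\begin{equation}\label{k3}
|G(\tau,z-x')|+|K(\tau,z-x')|\le C|x'|^{-4}.
\end{equation}
The constants do not depend on $\la$.
\end{lem}

\begin{proof}
The convolutions are entire, and the bounds on $\R^3$ are standard. Let $\si\le s$ and write $z\in\Omega_s$ as $x+is\phi(x)a$ with $|a|<1$. By Cauchy's theorem on each line parallel to $a$, we may replace $\R^3$ in the convolution integral by the surface
$$\zeta(x')=x'+i\si\phi(x')a .$$
The Jacobian $1+i\si a\cdot\na\phi$ has modulus at most $2$. Put $r=|x-x'|$ and $d=\la(s-\si)$. Then $|{\rm Im}(z-\zeta)|\le d+r/\la$, so
$$-{\rm Re}\sum_j(z_j-\zeta_j)^2\le(d+r/\la)^2-r^2\le D^2-\f{r^2}2,\qquad D^2\eqdefa(s-\si)^2(\la^2+4).$$
Integrating in $x'$, we obtain for $j=0$ and $j=3$
$$|\na^jG(\vartheta)*F(z)|\le C\vartheta^{-\f j2}\bigl(1+D/\sqrt\vartheta\bigr)^je^{\f{D^2}{4\vartheta}}|F|_\si .$$
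The substitution $v=\vartheta^{-1/2}$ then gives
$$|K(\tau)*F(z)|\le C|F|_\si\int_0^{\tau^{-1/2}}(1+Dv)^3e^{\f{D^2v^2}4}dv\le C\Bigl(\tau^{-\f12}+\f D\tau\Bigr)e^{\f{D^2}{4\tau}}|F|_\si .$$
The choice $\si=s=1$ yields \eqref{k1}. The choice $\tau=s-\si$ yields \eqref{k2}, since then $D/\tau\le2\la$ and $D^2/4\tau\le\la^2\tau/4+1$.

In \eqref{k3} we have $r\ge|x'|/2$ and $|{\rm Im}\,z|\le r/2$. Hence $|\na^jG(\vartheta,z-x')|\le C\vartheta^{-\f{3+j}2}e^{-r^2/8\vartheta}$, and the bound follows.
\end{proof}

\begin{prop}\label{core}
Let $0<\beta<\f12$ and $\ga\ge\f32-2\beta$. There are $\la_0,c>0$ with the following property. Let
$$\la\ge\la_0,\qquad0<\de\le\la^{-4},\qquad0\le s_0\le\la^{-4}e^{-\la^2/4}.$$
Let $u\in L^\infty(]0,1[;L^2)$ be a possibly complex valued solution of \eqref{mild} with
\begin{gather}
|u(s,x)|\le\de s^{-\beta}\ \hbox{ on }]s_0,1]\times2B,\qquad\|u(s)\|_{L^2(2B)}\le1\ \hbox{ for }0<s\le s_0,\label{H1}\\
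\int\Bigl(|u_0(x)|^2+\int_0^1|u(s,x)|^2ds\Bigr)(1+|x|/R)^{-4}dx\le\de^2 .\label{H2}
\end{gather}
Suppose that $u_0=b_0+w_0$ on $2B$, where $|b_0|_1\le\de$ and $\|w_0\|_2\le\de$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\|e^{\la^{-2}\D}w_0\|_\infty+\la^4\de\|w_0\|_1\le e^{-\la^2/4}$;
\item[(b)] $s_0=0$, $\|w_0\|_{\dot H^\ga}\le c\la^{\ga+1}e^{-\la^2/4}$ and $\|w_0\|_2\le e^{-\la^2/5}$.
\end{enumerate}
Then $u(1)$ extends holomorphically to $\{|z|<\sqrt{\la^2-3}\}$ and is bounded there by $\la$. In case {\rm(b)} one also has $\sup_{s\le1}s^\beta|1_Bu(s)|_s<\infty$.
\end{prop}

The number $\ga$ matters only in case (b). We shall use the weight
$$W(s)\eqdefa\la\,m(s)e^{-\f{\la^2(1-s)}4},\qquad m(s)\eqdefa\begin{cases}\la^2s^{-\beta},&s\le\f12,\\1,&s>\f12,\end{cases}$$
and the following lemma, which is proved after the proposition.

\begin{lem}\label{fix}
There is $c_0\in]0,\f14]$ such that the following holds for each $C_1$ and all large $\la$. Let $S\le1$, and suppose that $|b(s)|_1\le C_1\la^{-4}s^{-\beta}$ and $|g(s)|_s\le c_0W(s)$ on $]0,S]$. If
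\begin{equation}\label{weq}
w=g+\cK\bigl(1_B(w\otimes w+w\otimes b+b\otimes w)\bigr)
\end{equation}
and $\sup s^\beta\|w(s)\|_\infty<\infty$, then $|w(s)|_s\le2c_0W(s)$ on $]0,S]$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{core}]
\noindent{\bf Step 1.} The holomorphic part.

Let $\chi=1_{s>s_0}1_B$ and $\chi_0=1_{s\le s_0}1_{2B}$, and put
$$f\eqdefa1_B\Bigl(e^{s\D}(u_0-w_0)+\cK\bigl((1-\chi-\chi_0)u\otimes u\bigr)\Bigr).$$
Apply \eqref{k1} to $1_{2B}b_0$ and to $1_{s>s_0}1_{2B\setminus B}\,u\otimes u$. Apply \eqref{k3}, \eqref{H2} and $\|w_0\|_2\le\de$ to the terms supported outside $2B$. Since
\begin{equation}\label{beta}
\int_0^s(s-\si)^{-\f12}\si^{-2\beta}d\si\le Cs^{-\beta},
\end{equation}
we get $|f(s)|_1\le C\de s^{-\beta}$. By \eqref{k1}, \eqref{beta} and the contraction principle, the equation $b=f+1_B\cK(\chi\,b\otimes b)$ has a solution with $|b(s)|_1\le C\de s^{-\beta}$. Define on all of $\R^3$
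$$g\eqdefa e^{s\D}w_0+\cK(\chi_0u\otimes u),\qquad w\eqdefa g+\cK\bigl(\chi(u\otimes u-b\otimes b)\bigr).$$
Then $w=u-b$ on $B$, and therefore
\begin{equation}\label{wlin}
w=g+\cK\bigl(\chi(w\otimes u+b\otimes w)\bigr)=g+\cK\bigl(\chi(w\otimes w+w\otimes b+b\otimes w)\bigr).
\end{equation}
By \eqref{H1} and \eqref{beta}, $s^\beta(w-g)(s)$ is bounded in $L^1\cap L^\infty$.

\smallskip
\noindent{\bf Step 2.} Case (a).

Let $E=\|w_0\|_1+s_0$. We have $\|K(\tau)\|_1\le C\tau^{-1/2}$, $\|K(\tau)\|_\infty\le C\tau^{-2}$ and $\int_0^{\min(s,s_0)}(s-\si)^{-1/2}d\si\le2s_0s^{-1/2}$. Hence
$$\|g(s)\|_1\le CEs^{-\f12},\qquad\|g(s)-e^{s\D}w_0\|_\infty\le Cs_0(s-s_0)^{-2}\quad(s>s_0).$$
The quantities $X=\sup_ss^{1/2}\|w(s)\|_1$ and $Y=\sup_{s>s_0}(s-s_0)^2\|w(s)\|_\infty$ are thus finite. The first form of \eqref{wlin} gives $X\le CE+C\de X$, because $\beta<\f12$. Now split the time integral at $(s+s_0)/2$, using $X$ on the first part and $Y$ on the second. This gives
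$$(s-s_0)^2\|w(s)-e^{s\D}w_0\|_\infty\le Cs_0+C\de(X+Y).$$
It follows that $X+Y\le CE$. At the time $s_1=\la^{-2}$ we obtain
$$\|w(s_1)\|_\infty\le\|e^{s_1\D}w_0\|_\infty+C\la^4(s_0+\de\|w_0\|_1)\le Ce^{-\la^2/4}.$$
By the semigroup property, $w(s_1+\cdot)$ solves \eqref{weq} with coefficient $b(s_1+\cdot)$ and free term $e^{s\D}w(s_1)$. By \eqref{k2}, $|e^{s\D}w(s_1)|_s\le C\la^{-1}W(s)$. Lemma \ref{fix} yields $|w(1)|_{1-s_1}\le\la/2$.

\smallskip
\noindent{\bf Step 3.} Case (b).

Here we may take $\de=\la^{-4}$. The part of $w_0$ with spectrum in $|\xi|\le\la/8$ has $\cA_1$ norm at most $C\la^{3/2}e^{\la^2/8}\|w_0\|_2\le\de$. We move it into $b_0$ before carrying out Step 1, and so assume that $|\xi|\ge\la/8$ on the spectrum of $w_0$. For $|y|\le\la s$, the Cauchy-Schwarz inequality gives
$$|e^{s\D}w_0(x+iy)|\le Ce^{\f{\la^2s}4}\bigl\|1_{|\xi|\ge\la/8}|\xi|^{-\ga}e^{-s|\xi+y/2s|^2}\bigr\|_2\|w_0\|_{\dot H^\ga}.$$
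The middle norm is at most $C\la^{-\ga}s^{-3/4}$. It is also at most $C\la^{\ga_0-\ga}s^{-\beta}$, where $\ga_0=\f32-2\beta$; to see this, use $|\xi|^{-\ga}\le C\la^{\ga_0-\ga}|\xi|^{-\ga_0}$ and rearrangement. So it is at most $C\la^{-\ga}m(s)$, and $|g(s)|_s\le Cc\,W(s)$. For small $c$, Lemma \ref{fix} yields $|w(s)|_s\le\f12W(s)$ on $]0,1]$.

\smallskip
In both cases $u(1)=b(1)+w(1)$ is holomorphic and bounded by $\la$ on $\Omega_{1-\la^{-2}}$. This domain contains the ball about $0$ of squared radius $\la^2(1-\la^{-2})^2/(1+\la^{-2})\ge\la^2-3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fix}]
Let $\|w\|=\sup_s|w(s)|_s/W(s)$ and $k(\tau)=\la+\tau^{-1/2}$. By \eqref{k2},
$$\f{|\cK(1_Bw\otimes w')(s)|_s}{\la e^{-\la^2(1-s)/4}}\le C\|w\|\|w'\|\,\la\int_0^sk(s-\si)m(\si)^2e^{-\f{\la^2(1-\si)}4}d\si .$$
In the expression $\la\int_0^s\cdots$, the range $\si\le\f12$ contributes at most $C\la^6e^{-\la^2/8}s^{-\beta}$, by \eqref{beta}. The range $\si>\f12$ contributes at most $\la\int_0^\infty k(\tau)e^{-\la^2\tau/4}d\tau\le C$. Both are bounded by $Cm(s)$, so the bilinear term has norm bounded independently of $\la$.

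Similarly $\int_0^sk(s-\si)\si^{-\beta}m(\si)\,d\si\le C\la^3m(s)$, so the linear terms have norm at most $CC_1/\la$. The contraction principle gives a solution of \eqref{weq} of norm at most $2c_0$. It coincides with $w$, since solutions with $\sup s^\beta\|w(s)\|_\infty<\infty$ are unique by the singular Gronwall inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $\beta<\f12$ so close to $\f12$ that $\ga\ge\f32-2\beta$ and $t^\beta\|u(t)\|_\infty$ is bounded. Let $U$ be the rescaling of $u$ at the point $x_0$ and length $\sqrt t$. For $0\le L\le L(t,x_0)$ put
$$\la^2=(2\ga-1)|\ln t|+(2\ga+2)\ln|\ln t|+L-C_2,\qquad\de=\la^{-4},\qquad s_0=0 .$$
For small $t$ we have $(2\ga-1)|\ln t|\le\la^2\le5|\ln t|^{3/2}$. We also have $|U(s)|\le Ct^{\f12-\beta}s^{-\beta}$, and $\|U_0\|_q\le Ct^{\f12-\f3{2q}}$ for some $q>3$. So the left-hand side of \eqref{H2} is bounded by a positive power of $t$, and \eqref{H1} and \eqref{H2} hold for small $t$, uniformly in $x_0$.

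By polynomial approximation \cite{DS} and the Sobolev extension theorem, on any ball $B(x_0,r)$ one can write $u_0=P+w$, where $P$ is a polynomial of degree at most $\ga$, $w\in H^\ga(\R^3)$ and
\begin{equation}\label{BH}
r^{-\ga}\|w\|_2+\|w\|_{\dot H^\ga}\le C\mu_{u_0}(B(x_0,r))^{\f12}.
\end{equation}
Suppose that the minimum defining $\eta(t,x_0)$ is its first entry. Take $r=\sqrt t|\ln t|^2\ge2R\sqrt t$. Let $w_0$ be the rescaling of $w$, and let $b_0$ be that of $P$, multiplied by $1_{2B}$. Equivalence of norms on polynomials gives $|b_0|_1\le C(\|U_0\|_{L^2(2B)}+\|w_0\|_2)$. If the minimum is the second entry, take $w_0=1_{|D|\ge1}U_0$ and $b_0=U_0-w_0$. Then $|b_0|_1\le Ce^\la t^{\f12-\beta}$. In both cases
$$|\ln t|^{-2\ga}\|w_0\|_2+\|w_0\|_{\dot H^\ga}\le Ct^{\f{2\ga-1}4}e^{-\f L4}\le Ce^{-\f{C_2}4}\la^{\ga+1}e^{-\f{\la^2}4}.$$
For $C_2$ large and $t$ small, Proposition \ref{core}(b) applies. With $L=L(t,x_0)$ it gives \eqref{two}.

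Now take $L=\inf_xL(t,x)$, so that $\la$ does not depend on $x_0$. Then $U(s)$ is holomorphic in the strip $|y|<\la s$ and bounded there by $C_\la s^{-\beta}$. For $a\in\R^3$ with $|a|<\la$, let $v(s)=U(s,\cdot+isa)$. Shifting the contour in \eqref{mild} shows that $V=v$ solves the linear equation
$$V(s)=G(s,\cdot+isa)*U_0+\int_0^sK\bigl(s-\si,\cdot+i(s-\si)a\bigr)*(v\otimes V)(\si)\,d\si .$$
By the computation in Lemma \ref{kernel}, the last kernel has $L^1$ norm at most $C_\la(s-\si)^{-1/2}$. The Neumann series of this Volterra equation therefore converges both in $s^{-\beta}L^\infty$, where the solution is unique, and in $L^\infty(]0,1];L^2)$. Hence $\sup_{|a|<\la}\|U(1,\cdot+ia)\|_2<\infty$. The Paley-Wiener theorem gives $\rad(u(t))\ge\la\sqrt t$.
\end{proof}

\section{The finite energy case: $\ga\ge0$}

This section contains the proof of Theorem \ref{thm2}. To apply Proposition \ref{core} to a weak solution we need a local smoothing estimate. Results of this type go back to \cite[Theorem D]{CKN}; see also \cite{JS,KMT}. We prove the version that we use.

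We rely on the $\varepsilon$-regularity theorem in the form of \cite[Lemma 2.2]{ESS}: if $(v,q)$ is a suitable solution on $]0,1[\times B(0,1)$ and $\iint(|v|^3+|q|^{3/2})$ is smaller than an absolute constant, then $|\na v|\le C$ on $]\f34,1[\times B(0,\f12)$.

\begin{prop}\label{smooth}
Let $1<\al<2$ and $M>0$. There are $r_0,C>0$ such that the following holds. Let $u$ be a suitable Leray solution, $r\le r_0$, $x_1\in\R^3$, and
$$\int|u_0|^2(r^2+|x-x_1|^2)^{-\al/2}dx\le M .$$
Then the rescaling $v$ of $u$ at the point $x_1$ and length $r$ satisfies
$$\sup_{0\le s\le1}\int|v(s)|^2(1+|x|^2)^{-\al/2}dx\le Cr^{\al-1},\qquad\|v(1)\|_{L^\infty(B(0,\f14))}\le Cr^{\f{\al-1}5}.$$
\end{prop}

\begin{proof}
Put $\psi=(1+|x|^2)^{-\al/2}$, $a(s)=\int|v|^2\psi$, $D(s)=\int|\na v|^2\psi$ and $\varepsilon=Mr^{\al-1}$. Then $a(0)\le\varepsilon$. We have $|\D\psi|\le C\psi$ and, since $\al\le2$, $|\na\psi|\le C\psi^{3/2}$.

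As $3\al/2<3$, the weight $\psi^{3/2}$ belongs to the Muckenhoupt class $A_{3/2}$, so the Riesz transforms are bounded on $L^{3/2}(\psi^{3/2}dx)$ (see \cite[Chapter V]{St}). If $q$ is the pressure of $v$, this fact and Sobolev's inequality give
\begin{equation}\label{cubic}
\int\bigl(|v|^3+|q|^{\f32}\bigr)\psi^{\f32}\le C\|v\sqrt\psi\|_3^3\le Ca^{\f34}(a+D)^{\f34}.
\end{equation}
We use $\psi$ in the local energy inequality, which is justified by truncation. With \eqref{cubic} and Young's inequality, we find
$$a(s)+\int_0^sD\le\varepsilon+C\int_0^s(a+a^3).$$
For small $\varepsilon$ it follows that $\sup_{s\le1}a+\int_0^1D\le C\varepsilon$. The time integral of \eqref{cubic} is then at most $C\varepsilon^{3/2}$. Hence $|\na v|\le C$ on $]\f34,1]\times B(0,\f12)$, the endpoint being included by weak continuity. A function with bounded gradient and squared $L^2$ norm at most $C\varepsilon$ on $B(0,\f12)$ is bounded by $C\varepsilon^{1/5}$ on $B(0,\f14)$.
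\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that the point is the origin and that $h_{u_0}(0)>-1$. Fix $h\in]-1,h_{u_0}(0)[$, $k\in]0,2(1+h)[$, and a polynomial $P$ with
\begin{equation}\label{Th}
\|u_0-P\|_{L^2(B(0,r))}\le Cr^{\f32+h}\quad\hbox{for }r\le1 .
\end{equation}
Since $h>-1$, we can choose $\al$ with
\begin{equation}\label{alpha}
1<\al<\min\Bigl\{2,\ \f{6+4h}{3+h}\Bigr\}.
\end{equation}
Then $\al<3+2h$, so $\int|u_0|^2|x|^{-\al}dx<\infty$. Let $U$ be the rescaling of $u$ at the origin and length $\sqrt t$. Take
$$\la^2=k|\ln t|,\qquad\de=\la^{-4},\qquad\hbox{so that}\quad e^{-\la^2/4}=t^{k/4}.$$
We verify the hypotheses of Proposition \ref{core}(a) for small $t$.

\smallskip
\noindent{\bf Step 1.} The data.

We have $(1+|x|/R)^{-4}\le R^\al(1+|x|^2)^{-\al/2}$, so the contribution of $U_0$ to \eqref{H2} is at most $CR^\al t^{(\al-1)/2}$. Put $b_0=1_{2B}\sqrt t\,P(\sqrt t\,\cdot)$ and $w_0=1_{2B}U_0-b_0$. Then $|b_0|_1\le C\sqrt t$, and by \eqref{Th},
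$$\|w_0\|_1+\|w_0\|_2+\|e^{\la^{-2}\D}w_0\|_\infty\le\la^Ct^{\f{1+h}2}.$$
Since $k/4<(1+h)/2$, condition (a) holds.

\smallskip
\noindent{\bf Step 2.} The solution.

For a regular solution, $|U(s)|\le Ct^{\f12-\beta}s^{-\beta}$ gives \eqref{H1} and \eqref{H2} with $s_0=0$.

For a suitable Leray solution we take $s_0=t^{(1+h)/2}$. Let $\ell=2R\sqrt t$, $|x_1|\le\ell$ and $ts_0\le r^2\le t$. Splitting the integral at $|x|=2\ell$ and using \eqref{Th}, we get
$$\int\f{|u_0|^2dx}{(r^2+|x-x_1|^2)^{\al/2}}\le C\int\f{|u_0|^2}{|x|^\al}dx+2\int_{|x|\le2\ell}\f{|P|^2dx}{|x-x_1|^\al}+Cr^{-\al}\ell^{3+2h}.$$
The last term is at most $CR^{3+2h}t^{\f{3+2h}2-\f{\al(3+h)}4}$, which tends to zero by \eqref{alpha}. So Proposition \ref{smooth} applies, with $M$ independent of $t$, $x_1$ and $r$.

Its second conclusion gives $|U(s)|\le Ct^{\f12-\beta}s^{-\beta}$ on $]s_0,1]\times2B$, with $\beta=\f12-\f{\al-1}{10}$. Its first conclusion, with $x_1=0$ and $r=\sqrt t$, gives
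$$\sup_{s\le1}\int|U(s)|^2(1+|x|/R)^{-4}dx\le CR^\al t^{\f{\al-1}2}.$$
Thus \eqref{H1} and \eqref{H2} hold.

\smallskip
\noindent{\bf Step 3.} Conclusion.

Proposition \ref{core} yields $\rho(t,0)^2\ge t(k|\ln t|-3)$ for small $t$, which proves \eqref{point}. If $u_0\in H^\ga$, then \eqref{BH} shows that $h_{u_0}\ge\ga-\f32+\f12d_{\mu_{u_0}}$, and \eqref{pointmu} follows. Finally, every finite measure $\mu$ satisfies $d_\mu\ge3$ almost everywhere, by Lebesgue's differentiation theorem, and $\dim_H\{d_\mu\le d\}\le d$, by Vitali's covering lemma.
\end{proof}

\section{The optimality of the lower bound}

We now prove Theorem \ref{thm3}. In this section the equation is $(NS)$. For small, possibly complex, data $U_0$ with regular solution $U$, let $\fr[U_0]$ be the radius of convergence at $0$ of the Taylor series of $z\mapsto U^3(1,0,0,z)$. Then $\rho(1,0)\le\fr[U_0]$ for this solution. The Taylor coefficients depend holomorphically on $U_0$, so $\fr$ is a Borel function.

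The next lemma carries an upper bound on a radius of convergence from one parameter value to most others.

\begin{lem}\label{cartan}
There are absolute constants $C$ and $M_0\ge32$ with the following property. Let $c_k$ be holomorphic in the disc $|\zeta|<\varrho$, where $\varrho\ge4$, and suppose that $|c_k|\le C_0r_*^{-k}$ there. Let $\fr(\zeta)$ be the radius of convergence of $\sum c_k(\zeta)z^k$, and assume that $\fr(0)\le r_*e^\nu$ with $\nu>0$. Then for $M\ge M_0$ and every segment $I$ in the closed unit disc,
$$\bigl|\{\zeta\in I:\ \fr(\zeta)>r_*e^{M\nu}\}\bigr|\le C\varrho^{-M/16}.$$
\end{lem}

\begin{proof}
The functions $\Phi_k=(2\nu k)^{-1}\ln(|c_k|r_*^k/C_0)$ are subharmonic and nonpositive, and $\Phi_k(0)\ge-1$ for infinitely many $k$. If $\fr(\zeta)>r_*e^{M\nu}$, then $\Phi_k(\zeta)<-M/2$ for all large $k$. By Fatou's lemma, it suffices to bound the length of $\{\Phi<-M/2\}\cap I$ for one subharmonic function $\Phi\le0$ with $\Phi(0)\ge-1$.

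The Riesz decomposition (see \cite{Ra}) reads $-\Phi=H+\int g(\cdot,w)\,dm(w)$, where $H\ge0$ is harmonic, $g$ is the Green function of the disc and $m\ge0$. Evaluation at $0$ gives
$$H(0)+\int\ln(\varrho/|w|)\,dm\le1,\qquad\hbox{hence}\quad m(\{|w|<2\})\le1/\ln(\varrho/2).$$
Let $|\zeta|\le1$. Harnack's inequality controls $H$ and the part $|w|\ge2$ of the integral. For $|w|<2$ we have $g(\zeta,w)\le\ln(2\varrho/|\zeta-w|)$. Therefore
$$-\Phi(\zeta)\le C+J(\zeta),\qquad J(\zeta)\eqdefa\int_{|w|<2}\ln\f3{|\zeta-w|}\,dm(w).$$
By Jensen's inequality,
$$\int_I(\varrho/2)^{J/2}|d\zeta|\le\sup_w\int_I\Bigl(\f3{|\zeta-w|}\Bigr)^{\f12}|d\zeta|\le C .$$
If $M_0$ is large, then $J>M/4$ wherever $\Phi<-M/2$. Chebyshev's inequality and $\varrho/2\ge\sqrt\varrho$ finish the proof.
\end{proof}

\begin{prop}[A singular wave packet]\label{packet}
For each $\nu>0$ there are a number $\La(\nu)$ and a bounded subset $\mathcal P_\nu$ of the Schwartz space, consisting of real divergence free fields with spectrum in $1\le|\xi|\le2$, such that the following holds. For every $\La\ge\La(\nu)$ there is $\varphi\in\mathcal P_\nu$ with
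$$\fr\bigl[e^{-\La}\sqrt\La\,\varphi(\sqrt\La\,\cdot)\bigr]\le2\sqrt\La\,e^\nu .$$
\end{prop}

\begin{proof}
It suffices to obtain $e^{C\nu}$ in place of $e^\nu$, for $\nu\le\f14$ and an absolute constant $C$.

\smallskip
\noindent{\bf Step 1.} A holomorphic family of equations.

Write $X\in\R^2$, $z\in\R$ and $V=(V_\h,V_3)$, and consider
\begin{equation}\label{aniso}
\pa_tV-(\epsilon^2\D_X+\pa_z^2)V+\dive(V\otimes V)+(\epsilon^2\na_X\Pi,\pa_z\Pi)=0,\qquad\dive V=0 .
\end{equation}
For real $\epsilon>0$, the field $(\epsilon^{-1}V_\h,V_3)(t,\epsilon x_1,\epsilon x_2,x_3)$ solves $(NS)$. Choose $A_0\in C_c^\infty(]1,1+\nu[)$ with $A_0\ge0$ and $\int A_0=1$, and put $f(z)=\int A_0(\xi)e^{i\xi z}d\xi$. Choose a radial Schwartz function $\Psi$ on $\R^2$ with spectrum in the unit disc and $\D\Psi(0)=1$. We take
$$V|_{t=0}=ie^{-\La}\bigl(-f'(z)\na\Psi(X),\ f(z)\D\Psi(X)\bigr).$$
Its spectrum lies in $\Sigma=\{\xi_3\ge1,\ |\xi_\h|\le\xi_3\}$, which is stable under addition.

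Let $\epsilon\in\C$ with $|\epsilon|^2<\nu$. On $\Sigma$, the symbol $q=\epsilon^2|\xi_\h|^2+\xi_3^2$ satisfies ${\rm Re}\,q\ge(1-\nu)\xi_3^2$. The pressure is $\wh\Pi=-q^{-1}\sum\xi_j\xi_k\wh{V_jV_k}$. So the nonlinearity is a multiplier of size at most $C\xi_3$, holomorphic in $\epsilon$, applied to $V\otimes V$. We solve the integral equation in the norm
$$\sup_{t\le\La}\int_\Sigma e^{((1-\nu)\La+(1-2\nu)t)\xi_3}|\wh V(t,\xi)|\,d\xi .$$
The weight is multiplicative in $\xi$, and ${\rm Re}\,q-(1-2\nu)\xi_3\ge\nu\xi_3^2$ on $\Sigma$. Hence the bilinear term has norm at most $C\int_0^\infty\sup_{\xi_3\ge1}\xi_3e^{-\nu\tau\xi_3^2}d\tau\le C_\nu$, while the free term has norm at most $C_\nu e^{-\nu^2\La}$. For large $\La$, Picard iteration converges uniformly in $\epsilon$.

The function $V_3(\La,0,z)$ is therefore holomorphic in $(\epsilon,z)$ and bounded by $1$ for $|z|<(2-3\nu)\La$. Let $\fr(\epsilon)$ be its radius of convergence in $z$.

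\smallskip
\noindent{\bf Step 2.} Positivity at $\epsilon=0$.

By uniqueness, $V$ is equivariant under the orthogonal group of the $X$ plane. Thus, with $w(t,z)=V_3(t,0,z)$, we have $V_\h=0$ and $\na_XV_\h=-\f12w_z\,{\rm Id}$ at $X=0$. When $\epsilon=0$ the horizontal equation contains no pressure. Differentiating it in $X$ at $X=0$ gives
$$w_{zt}-w_{zzz}=\tfrac12w_z^2-ww_{zz}.$$
This is the equation of axisymmetric stagnation point flow (see \cite{OZ}). Write $w=i\int_1^\infty A(t,\xi)e^{i\xi z}d\xi$. Then $A(0)=e^{-\La}A_0$ and, with $\eta'=\xi-\eta$,
$$\pa_tA+\xi^2A=\f1{2\xi}\int(\eta^2-\eta\eta'+\eta'^2)A(\eta)A(\eta')\,d\eta .$$
For $\xi<n+1$ the right-hand side involves only frequencies below $n$. By induction on $n$, $A\ge0$. As $\eta^2-\eta\eta'+\eta'^2\ge\xi^2/4$, we obtain $\pa_tA+\xi^2A\ge\f\xi8A*A$.

We now argue as in \cite{MS}. The masses $m_k(t)=\int_k^{k(1+\nu)}A\,d\xi$ satisfy
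$$m_1(t)\ge e^{-\La-(1+\nu)^2t},\qquad m_{2k}(t)\ge\f k4\int_0^te^{-16k^2(t-s)}m_k(s)^2ds .$$
Let $J_j$ be the infimum of $m_{2^j}$ on $[\La-4^{-j},\La]$. Keeping only $t-s\le\f344^{-j}$ in the integral gives $J_{j+1}\ge c2^{-j}J_j^2$. Hence $J_j\ge(c'J_0)^{2^j}$, with absolute constants $c,c'>0$. For $y=(2+3\nu)\La$ and $\La$ large we have $c'J_0e^y>1$, so $\int A(\La,\xi)e^{y\xi}d\xi=\infty$. The $k$-th Taylor coefficient of $w(\La,\cdot)$ has modulus $\int A(\La,\xi)\xi^kd\xi/k!$. Consequently $\fr(0)\le(2+3\nu)\La$.

\smallskip
\noindent{\bf Step 3.} Return to real solutions of $(NS)$.

Apply Lemma \ref{cartan} with $\epsilon=\sqrt\nu\,\zeta/4$, $\varrho=4$, $I=[\f12,1]$ and a large absolute $M$. We find $\epsilon\in[\sqrt\nu/8,\sqrt\nu/4]$ with $\fr(\epsilon)\le2\La e^{C\nu}$. The corresponding solution of $(NS)$ has data $e^{-\La}\psi$, where $\psi$ is complex, is divergence free, has spectrum in $1\le|\xi|\le2$, and stays in a bounded set of Schwartz functions depending only on $\nu$. Put
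$$U_0^\tau=e^{-\La}\sqrt\La\,({\rm Re}\,\psi+\tau\,{\rm Im}\,\psi)(\sqrt\La\,\cdot),\qquad|\tau-i|<8 .$$
By scaling and the uniqueness of bounded mild solutions, $\fr[U_0^i]\le2\sqrt\La\,e^{C\nu}$.

The norm of $U_0^\tau$ in $L^1\cap L^\infty$ is at most $C_\nu\sqrt\La\,e^{-\La}$. So for large $\La$, Proposition \ref{core}(a) applies to all these data, with $\la=2(1-\nu)\sqrt\La$, $\de=\la^{-4}$, $s_0=0$ and $b_0=0$. By Cauchy's inequalities we may use Lemma \ref{cartan} again, with $\tau=i+2\zeta$ and $r_*=\sqrt{\la^2-3}$. It provides $\tau\in[-1,1]$ with $\fr[U_0^\tau]\le2\sqrt\La\,e^{C\nu}$. We take $\varphi={\rm Re}\,\psi+\tau\,{\rm Im}\,\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\ga>\f12$, set $d_0=0$. In all cases $0\le d_0\le3$, and
$$\theta\eqdefa\min\bigl\{\tfrac12,\ \ga-\tfrac12+\tfrac12d_0\bigr\}>0,\qquad\beta\eqdefa\tfrac12(1-\theta).$$
Let $v\in L^2$ be real and divergence free with compact spectrum. Such fields are dense, so it suffices to construct $u_0$ arbitrarily close to $v$.

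\smallskip
\noindent{\bf Step 1.} Construction of the data.

Let $r_n=e^{-n^2}$. Choose integers $p_n\uparrow\infty$ so slowly that, with $\nu_n=1/p_n$, for all large $n$ we have $8\le p_n\le\ln n$, $\La(\nu_n)\le\theta n^2$, and
$$|\na^m\varphi(x)|\le n(1+|x|)^{-p_n}\quad\hbox{for }\varphi\in\mathcal P_{\nu_n},\ m\le p_n .$$
Define
$$a_n(x)^2\eqdefa r_n^{2\ga-1}\int\bigl(1+|x-x'|/r_n\bigr)^{-p_n}d\mu(x').$$
Then $a_n\le Cr_n^\theta$, and $a_n(x)\ge r_n^{\ga+p_n}$ if $|x|\le n$ and $n$ is large. Moreover
\begin{equation}\label{slow}
a_n(x')\le\bigl(1+|x-x'|/r_n\bigr)^{p_n/2}a_n(x).
\end{equation}

Let $I_n$ be the set of pairs $\al=(n,x_\al)$ with $x_\al\in r_n\Z^3$ and $|x_\al|\le n$. For $\al\in I_n$ define $\La_\al$ by $e^{-\La_\al}=e^{-n}a_n(x_\al)$. For large $n$ we have $\theta n^2\le\La_\al\le n^3/4$. Let $\varphi$ be given by Proposition \ref{packet} for $\nu_n$ and $\La_\al$, and put
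$$\varphi_\al(x)\eqdefa e^{-\La_\al}N_\al\,\varphi\bigl(N_\al(x-x_\al)\bigr),\qquad N_\al\eqdefa\sqrt{\La_\al}/r_n .$$
Let $\si$, $\si_n$, $\omega_\al$ be independent random variables, uniformly distributed on $[1,2]$. With $n_0$ large, set
\begin{equation}\label{data}
u_0\eqdefa\si\Bigl(v+\sum_{n\ge n_0}\si_nS_n\Bigr),\qquad S_n\eqdefa\sum_{\al\in I_n}\omega_\al\varphi_\al .
\end{equation}
We shall prove that \eqref{equal} holds almost surely.

\smallskip
\noindent{\bf Step 2.} Size and pointwise regularity of the data.

Let $T_n=\sum_{\al\in I_n}c_\al\varphi_\al$ with arbitrary complex $|c_\al|\le8$. Its spectrum lies in $1/r_n\le|\xi|\le n^2/r_n$. By \eqref{slow} and summation over the lattice, for $m\le p_n$,
\begin{equation}\label{Tn}
|\na^mT_n(x)|\le Cn^{2m+3}e^{-n}r_n^{-1-m}a_n(x)\le e^{-n/2}r_n^{-1-m}a_n(x).
\end{equation}
In particular $\|T_n\|_2\le Ce^{-n/2}r_n^\ga$ and $\|T_n\|_{H^\ga}\le Cn^{2\ga}e^{-n/2}$. So $u_0$ is close to $v$ in $H^\ga$ when $n_0$ is large and $\si$ is close to $1$, and the almost sure statement implies the theorem.

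For $r\ge r_n$ and $4\le q\le p_n$, \eqref{Tn} also gives
\begin{equation}\label{Tloc}
\|T_n\|_{L^2(B(x,r))}^2\le C^qe^{-n}r_n^{2\ga}\int\bigl(1+|x-x'|/r\bigr)^{-q}d\mu(x').
\end{equation}
Indeed, $r_n^{-3}\int_{B(x,r)}(1+|x''-x'|/r_n)^{-q}dx''$ is always at most $C$. If $|x-x'|\ge2r$, it is at most $C(r/r_n)^3(2r_n/|x-x'|)^q\le C(2r/|x-x'|)^q$.

We have $\|T_n\|_\infty\le r_n^{\theta-1}$, and the location of the spectrum gives $\|e^{s\D}T_n\|_\infty\le Cr_n^{\theta-1}\min(1,r_n^2/s)$. Hence any field $F=cv+\sum_nT_n$ with $|c|\le2$ satisfies
\begin{equation}\label{Morrey}
\|e^{s\D}F\|_\infty\le Cs^{-\beta}\quad(s\le1),\qquad\|F\|_{L^2(B(x,r))}\le Cr^{\f12+\theta}\quad(r>0).
\end{equation}
For the second bound with $r\le1$, use \eqref{Tloc} with $q=4$ when $r_n\le r$, and the sup bound when $r_n>r$. In particular $u_0$ has a regular solution.

Fix $x$ and $d<d_\mu(x)$, and put $h=\ga-\f32+\f d2$. For a fixed $q>\max(d,4)$, the integral in \eqref{Tloc} is $O(r^d)$. So $\sum_{r_n\le r}\|T_n\|_{L^2(B(x,r))}=O(r^{3/2+h})$, and $a_n(x)=O(r_n^{1+h})$. Now fix a positive integer $m>h$. For $r_n>r$, \eqref{slow} and \eqref{Tn} give $|\na^mT_n|\le Cr_n^{h-m}$ on $B(x,r)$; the finitely many $n$ with $p_n<m$ affect only the constant. Thus $\si v+\sum_{r_n>r}T_n$ differs from its Taylor polynomial of degree $m-1$ by $O(r^h)$ on $B(x,r)$. Hence $h_{u_0}(x)\ge h$. With Theorem \ref{thm2}, this shows that for all values of the random variables,
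\begin{equation}\label{lower}
\kappa(x)\ge2\bigl(1+h_{u_0}(x)\bigr)\ge2\ga-1+d_\mu(x)\quad\hbox{for every }x .
\end{equation}

\smallskip
\noindent{\bf Step 3.} A complex family joining one packet to $u_0$.

Fix $\al\in I_n$ with $n$ large, and write $\La=\La_\al$, $\nu=\nu_n$, $p=p_n$. For
\begin{equation}\label{poly}
|\zeta_1|,|\zeta_2|\le r_n^{-\theta\nu},\qquad|\zeta_3|\le r_n^{-\theta/4},
\end{equation}
let $U_0^\zeta$ be the rescaling, at the point $x_\al$ and length $r_n$, of
$$\zeta_1\varphi_\al+\zeta_2(S_n-\omega_\al\varphi_\al)+\zeta_3\Bigl(v+\sum_{j\ne n}\si_jS_j\Bigr).$$
The data \eqref{data} correspond to $\zeta=(\si\si_n\omega_\al,\si\si_n,\si)$. We claim that Proposition \ref{core}(a) applies for all $\zeta$ in \eqref{poly} and all values of the random variables, with
$$\la=2(1-\nu)\sqrt\La,\qquad\de=r_n^{\theta/2},\qquad s_0=0 .$$
We shall use that $R\le n^3$, $(CR)^p\le e^n$ and $r_n^{-\theta\nu}\le e^{\nu\La}$.

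By \eqref{Morrey}, the solution exists on $]0,1]$ and is bounded by $Cr_n^{3\theta/4}s^{-\beta}$, and the left-hand side of \eqref{H2} is at most $CR^3r_n^{3\theta/2}$. So \eqref{H1} and \eqref{H2} hold.

Write $U_0^\zeta=b_0+F+H$. Here $b_0$ comes from $v$ and the scales $j<n$, $F$ from the scale $n$, and $H$ from the scales $j>n$. The field $b_0$ is bounded by $Cr_n^{3\theta/4}$ and has spectrum in $|\xi|\le n^2e^{1-2n}\le1/\la$. By Bernstein's inequality, $|b_0|_1\le e\|b_0\|_\infty\le\de$. By \eqref{slow}, \eqref{Tn}, and \eqref{Tloc} with $q=p$ and $r=3Rr_n$,
\begin{equation}\label{FH}
\|F\|_{L^\infty(3B)}\le e^{2n-(1-\nu)\La},\qquad\|H\|_{L^2(3B)}\le r_n^{-\theta/4}e^{2n-\La}.
\end{equation}
Fix a Gevrey cut-off $\Theta$, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$, with $0\le\Theta\le1$ and $|\wh\Theta(\xi)|\le Ce^{-|\xi|^{1/2}}$. Put $\Theta_R=\Theta(\cdot/R)$ and $w_0=\Theta_R(F+H)$. Then $\|w_0\|_2\le\de$ by \eqref{FH}.

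The field $H$ has spectrum in $|\xi|\ge e^{2n+1}$, and $\|H\|_2\le r_n^{-1}$. For $|\xi|\le e^{2n}$, the convolution $\wh{\Theta_R}*\wh H(\xi)$ therefore involves $\wh{\Theta_R}$ only at frequencies larger than $e^{2n}$. For $|\xi|>e^{2n}$ we use the decay of $e^{-|\xi|^2/\la^2}$. Together these give
$$\|e^{\la^{-2}\D}(\Theta_RH)\|_\infty\le\exp(-e^n)\le e^{-\La}.$$
Since $\de r_n^{-\theta/4}\le1$, we conclude from \eqref{FH} that
$$\|e^{\la^{-2}\D}w_0\|_\infty+\la^4\de\|w_0\|_1\le e^{3n-(1-\nu)\La}\le e^{-\la^2/4}.$$
The last inequality holds because $\nu\La\ge\theta n^2/\ln n$. This proves the claim.

Put $r_*=2\sqrt\La\,e^{-2\nu}\le\sqrt{\la^2-3}$ and $\fr_\al(\zeta)=\fr[U_0^\zeta]$. By the claim, the $k$-th Taylor coefficient is bounded by $\la r_*^{-k}$ on the whole polydisc \eqref{poly}. By Proposition \ref{packet}, $\fr_\al(1,0,0)\le r_*e^{3\nu}$.

\smallskip
\noindent{\bf Step 4.} The probability of losing a singularity.

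Let $M_1=\max(M_0,400/\theta)$, and define the events
\begin{align*}
E_\al&\eqdefa\bigl\{\fr_\al(\si\si_n\omega_\al,\si\si_n,0)>r_*e^{3M_0^2\nu}\bigr\},\\
E'_\al&\eqdefa\bigl\{\fr_\al(\si\si_n\omega_\al,\si\si_n,\si)>r_*e^{3M_1M_0^2\nu}\bigr\}\setminus E_\al .
\end{align*}

Fix $\si$ and all $\omega_{\al'}$ with $\al'\ne\al$. Apply Lemma \ref{cartan} with $M=M_0$ and $\varrho=r_n^{-\theta\nu}/16$, first in the variable $(\zeta_1-1)/8$ with $\zeta_2=0$, and then in the variable $\zeta_2/4$. The set of $(\zeta_1,\zeta_2)\in[1,8]\times[1,4]$ on which $\fr_\al(\zeta_1,\zeta_2,0)>r_*e^{3M_0^2\nu}$ thus has area at most $Cr_n^{2\theta\nu}$. The conditional density of $(\si\si_n\omega_\al,\si\si_n)$ is at most $1$. Hence, for large $n$,
\begin{equation}\label{PE}
\mathbb P(E_\al\mid\si)\le r_n^{\theta\nu_n}.
\end{equation}

Next fix all variables except $\si$ and $\si_n$. For each $\zeta_2\in[1,4]$ with $\fr_\al(\omega_\al\zeta_2,\zeta_2,0)\le r_*e^{3M_0^2\nu}$, apply Lemma \ref{cartan} in the variable $\zeta_3/2$, with $M=M_1$ and $\varrho=r_n^{-\theta/4}/2$. The density of $(\si\si_n,\si)$ is at most $1$, so
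\begin{equation}\label{PF}
\mathbb P(E'_\al)\le Cr_n^{\theta M_1/64}\le r_n^6 .
\end{equation}

The bound \eqref{PE} is too weak to be summed over $I_n$, so we combine several scales. For $\al\in I_n$ with $|x_\al|\le n/2$, and for $n-\sqrt n\le j\le n$, choose $\al(j)\in I_j$ with $|x_{\al(j)}-x_\al|\le r_j$. The event $E_{\al(j)}$ depends only on $\si$ and on the variables of scale $j$. Given $\si$, these events are therefore independent, and
\begin{equation}\label{chain}
\mathbb P\Bigl(\bigcap_jE_{\al(j)}\Bigr)\le\exp\Bigl(-\f{\theta n^{5/2}}{2\ln n}\Bigr)\le r_n^6 .
\end{equation}
Since $\#I_n\le Cn^3r_n^{-3}$, the Borel-Cantelli lemma applies to \eqref{PF} and \eqref{chain}. So almost surely the following holds: for all large $n$ and all $\al\in I_n$ with $|x_\al|\le n/2$, there is $j\in[n-\sqrt n,n]$ such that
\begin{equation}\label{good}
\rho\bigl(r_j^2,x_{\al(j)}\bigr)\le2r_j\sqrt{\La_{\al(j)}}\;e^{C\nu_j}.
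\end{equation}

\smallskip
\noindent{\bf Step 5.} The upper bound at every point.

Fix values of the random variables for which this holds. Let $x$ be any point with $d=d_\mu(x)<\infty$. Since $\ln r_{n+1}/\ln r_n\to1$, we have $\mu(B(x,r_n))=r_n^{d+o(1)}$ along a sequence of $n$ tending to infinity. For such $n$, choose $\al\in I_n$ with $|x-x_\al|\le r_n$, and then $j$ as in \eqref{good}.

We have $|x-x_{\al(j)}|\le2r_j$, so $a_j(x_{\al(j)})^2\ge4^{-p_j}r_j^{2\ga-1}\mu(B(x,r_n))$. As $j/n\to1$, it follows that
$$\La_{\al(j)}\le\bigl(\ga-\tfrac12+\tfrac d2+o(1)\bigr)j^2 .$$
At the time $t=r_j^2$ we have $|\ln t|=2j^2$. By \eqref{good} and the Lipschitz property of $\rho$,
$$\f{\rho(t,x)^2}{t|\ln t|}\le\f{\bigl(2\sqrt{\La_{\al(j)}}\,e^{C\nu_j}+2\bigr)^2}{2j^2}\le2\ga-1+d+o(1).$$
Thus $\kappa(x)\le2\ga-1+d_\mu(x)$ for every $x$. Together with \eqref{lower}, this proves \eqref{equal}.
\end{proof}

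\end{document}
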